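\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Deterministic generation of arbitrary entangled qudits from laser light
and one photon with weak cross-Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known cross-Kerr scheme for $M$-partite entanglement of $n$-dimensional
polarization qudits consumes $M$ prepared multi-photon qudits and succeeds with
probability $1/n^{M}$. We show that any state of these qudits can be generated
in every run, with any prescribed infidelity $\epsilon$, from laser light and a
single ancilla photon. The circuit needs no detector, feedforward or squeezing.
It has ten weak cross-phase modulation stages per qudit, whatever the dimension,
the accuracy and the strength of the nonlinearity. For symmetric and asymmetric
entangled qudits the ancilla occupies $O(n[n+\ln(M/\epsilon)]\ln(M/\epsilon))$
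paths. We also prove that the earlier architecture cannot exceed the success
probability $1/n^{M-1}$, and that our laser amplitude has the optimal dependence
on $n$ among circuits of the same kind with a bounded number of stages.
\end{abstract}
\maketitle

\section{Introduction}

Teleportation \cite{tel} and many other quantum information tasks consume
entangled states, so their efficiency is limited by that of the source. Systems
with more than two levels, or qudits, are of particular interest. They make key
distribution more tolerant of noise \cite{cry} and simplify logic circuits
\cite{Lanyon}. They are also the constituents of the AKLT states, which can serve
as resources for measurement-based computation \cite{AKLT,Gross}.

We consider the polarization qudit formed by $n-1$ photons in one spatial and
temporal mode. Its basis states are $|j\rangle_n=|(n-1-j)H,\,jV\rangle$ with
$j=0,\dots,n-1$, where $H$ and $V$ denote horizontal and vertical polarization.
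The usual targets are
\begin{equation}
\sum_{j=0}^{n-1}c_j\bigotimes_{m=1}^{M}|(j+k_m)\bmod n\rangle_n ,
\label{target}
\end{equation}
called symmetric if all the shifts $k_m$ are equal and asymmetric otherwise. With
linear optics, an entangled qutrit pair can be heralded with probability $3/16$
\cite{Joo}. With weak cross-Kerr nonlinearity, Ye and Lin obtain a maximally
entangled pair of qudits with probability $1/n$ \cite{YeLin}. Their cascaded
version always gives some entangled state, but its form is random. Lin's scheme
\cite{Lin} produces maximally entangled states of the form (\ref{target}) with
probability $1/n^{M}$. Both cross-Kerr schemes need the individual multi-photon
qudits as inputs.

More general methods are also available. Arbitrary states of traveling light can
be heralded with linear optics \cite{Dakna,FMC}, and cross-Kerr conversion between
multi-photon and single-photon encodings has been studied in
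Refs.~\cite{Clausen,LinHe}. These schemes are probabilistic. Deterministic control
of an oscillator is possible with ancilla qubits, but the gate sequences grow with
the dimension. A recent method prepares the Fock state $|n\rangle$ in depth
$O(n^{1/4})$ with number-selective phase gates \cite{Roy}. The state-transfer
protocols of Refs.~\cite{Hastrup,Liu,Bierman,Cost} address the qubits of a register
one after another. For example, Refs.~\cite{Hastrup,Cost} use $2k$ conditional
displacements for $k$ qubits. The former starts from a sinc-shaped oscillator
state, and the latter works with a two-dimensional grid of coherent amplitudes.

Our only nonlinear element is the cross-phase modulation (XPM) used in
Refs.~\cite{Nemoto,YeLin,Lin}, in the same ideal single-mode description. One
photon rotates a coherent state $|\alpha\rangle$ to $|\alpha e^{i\theta}\rangle$,
where $\theta$ is small. We prove the following. Let $|\Psi\rangle$ be any state of
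$M$ polarization qudits, let $0<\epsilon<1$, and let $0<\theta\le1/3$ be the
largest available XPM phase. Then a fixed circuit with $10M$ XPM stages, fed with
laser light and one photon, outputs $|\Psi\rangle$ with fidelity at least
$1-\epsilon$. No outcome is selected. The photon occupies $\chi K^2$ paths, and the
beams in the Kerr media have amplitude of order $A$, where
\begin{equation}
K^2=O\!\left(\Big[n+\ln\frac M\epsilon\Big]\ln\frac M\epsilon\right),\qquad
A=O\!\left(\frac1\theta\sqrt{n+\ln\frac M\epsilon}\right).
\label{main}
\end{equation}
Here $\chi$ is the largest Schmidt rank of $|\Psi\rangle$ across a cut of the chain
of modes $H_1,V_1,\dots,H_M,V_M$. For the states (\ref{target}), $\chi\le n$. To
our knowledge, no earlier scheme generates prescribed entangled polarization qudits
deterministically with a number of nonlinear stages independent of $n$.

Several ingredients are borrowed. A single photon and a weak Kerr medium can create
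a superposition of two coherent states \cite{Kim,Jeong}, and controlled rotations
can be converted into controlled displacements \cite{Spiller,vanLoock}. Discrete
superpositions of coherent states are an established tool of state engineering
\cite{Janszky}. The continuum limit of our writing step is an Arthurs--Kelly
coupling \cite{AK}, which Marek and Filip showed to give a noiseless transfer
between continuous-variable modes \cite{Marek}. Sequential generation from a small
memory is due to Sch\"on \textit{et al.} \cite{Schon}. Our contribution is to carry
out such a transfer with finitely many paths of one photon and weak XPM, to bound
its error explicitly, and so to remove both the failure probability and the
multi-photon inputs from qudit generation.

Section II introduces the displacement module and explains the idea for qutrits.
Section III gives the finite circuit for arbitrary qudits, with its error analysis
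and two lower bounds. Section IV discusses the costs and concludes.

\section{Deterministic generation of asymmetric entangled qutrits}

We first make the path of the ancilla photon control a displacement of light. We
then use this control to write the two qutrits, one mode at a time.

\subsection{Path-controlled displacement}

Let $|l\rangle_s$ denote the ancilla photon in path $l$. An interferometer can
apply any unitary to these paths \cite{Reck}. For a light mode $a$, write
$D(z)=e^{za^\dagger-z^*a}$ and $P(y)=e^{iya^\dagger a}$. The displacement $D(z)$ is
obtained by mixing the mode with a strong laser beam on a highly transmitting beam
splitter \cite{Paris}, and we treat it as ideal.

As in Ref.~\cite{Lin}, different paths may induce different fixed XPM phases. Let
path $l$ induce the phase $\theta/2+y_l\in[0,\theta]$ on the mode, and apply an
ordinary phase shift $-\theta/2$ afterwards. We call the resulting operation
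\begin{equation}
\sum_l|l\rangle_s\langle l|\otimes P(y_l),\qquad |y_l|\le\theta/2,
\label{stage}
\end{equation}
one XPM \emph{stage}.

Put $A_\pm=Ae^{\pm i\pi/4}$ with $A>0$, and interleave three stages with
displacements. For a given path, choose the phases
\begin{equation}
y_1=-\varphi-\xi,\qquad y_2=2\xi,\qquad y_3=\varphi-\xi ,
\end{equation}
which sum to zero. Since $P(y)D(z)=D(ze^{iy})P(y)$, the rotations cancel:
\begin{equation}
D(-\sqrt2A)\,P(y_3)\,D(A_-)\,P(y_2)\,D(A_+)\,P(y_1)=e^{i\vartheta}D(w),
\label{module}
\end{equation}
where
\begin{equation}
w=A_+e^{i(\varphi+\xi)}+A_-e^{i(\varphi-\xi)}-\sqrt2A
=2Ae^{i\varphi}\cos\Big(\frac\pi4+\xi\Big)-\sqrt2A .
\end{equation}
The phase $\vartheta$ depends only on the path, and a phase shifter in that path
removes it. Any $w$ with $|w|\le A/10$ is reached by taking
\begin{equation}
\varphi=\arg(\sqrt2A+w),\qquad
\xi=\arccos\frac{|\sqrt2A+w|}{2A}-\frac\pi4 .
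\end{equation}
Here $|\varphi|\le\arcsin(|w|/\sqrt2A)\le0.8|w|/A$. The argument of the arccosine
lies within $|w|/2A$ of $1/\sqrt2$, where the slope is below $1.6$ in modulus.
Hence $|\xi|\le0.8|w|/A$ as well, and
\begin{equation}
|y_1|,\ |y_2|,\ |y_3|\le1.6\,|w|/A .
\label{small}
\end{equation}
For large enough $A$, three stages therefore realize
\begin{equation}
C[w]=\sum_l|l\rangle_s\langle l|\otimes D(w_l)
\end{equation}
exactly, for any finite list of amplitudes $w_l$. If the mode starts in vacuum,
$P(y_1)$ has no effect and two stages suffice.

\subsection{Asymmetric entangled qutrits}

To show the mechanism, suppose in this subsection that the paths form a continuous
plane with complex coordinate $\beta$. Kets without the subscript $s$ refer to the
light, so $|\beta\rangle$ is a coherent state. To a state $|\psi\rangle$ of one
light mode we associate the single-photon state
\begin{equation}
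|f_\psi\rangle_s=\frac1{\sqrt\pi}\int d^2\beta\,
\langle\beta|\psi\rangle\,|\beta\rangle_s .
\end{equation}
This map is an isometry, because
$\pi^{-1}\int d^2\beta\,|\beta\rangle\langle\beta|=1$. For the Fock states with
$0$, $1$ and $2$ photons, the profiles $f_0,f_1,f_2$ are the Gaussian
$e^{-|\beta|^2/2}/\sqrt\pi$ multiplied by $1$, $\beta^*$ and $\beta^{*2}/\sqrt2$.

Start with the photon in $|f_\psi\rangle_s$ and the light in vacuum. Apply
$C[\beta]$, so that path $\beta$ creates the coherent state $|\beta\rangle$. Next
apply to the photon the Fourier transform
$|\beta\rangle_s\to\pi^{-1}\int d^2\gamma\,e^{\gamma\beta^*-\gamma^*\beta}
|\gamma\rangle_s$. The antinormal ordering formula \cite{Cahill} reads
\begin{equation}
\frac1\pi\int d^2\beta\,e^{\gamma\beta^*-\gamma^*\beta}
|\beta\rangle\langle\beta|
=e^{-\gamma^*a}e^{\gamma a^\dagger}=e^{-|\gamma|^2/2}D(\gamma),
\label{order}
\end{equation}
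so the joint state is now
\begin{equation}
\frac1{\sqrt\pi}\int d^2\gamma\,e^{-|\gamma|^2/2}\,
|\gamma\rangle_s\,D(\gamma)|\psi\rangle .
\label{displaced}
\end{equation}
Every path carries the wanted state, merely displaced, so no path has to be
rejected. Applying $C[-\gamma]$ completes the writing step
\begin{equation}
|f_\psi\rangle_s|0\rangle\ \longrightarrow\ |f_0\rangle_s|\psi\rangle .
\label{write}
\end{equation}
It has used $2+3=5$ stages, and it leaves the photon in a fixed profile.

Now take the target $c_0|0\rangle_3|1\rangle_3+c_1|1\rangle_3|2\rangle_3
+c_2|2\rangle_3|0\rangle_3$. In terms of the photon numbers of the modes
$H_1,V_1,H_2,V_2$, it is
\begin{equation}
c_0|2,0,1,1\rangle+c_1|1,1,0,2\rangle+c_2|0,2,2,0\rangle .
\label{qutrit}
\end{equation}
We use three copies of the plane, labeled by a memory index $u=0,1,2$, and prepare
the photon in $\sum_uc_u|u\rangle_s|f_0\rangle_s$. For each of the first three
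modes, we change the profile in copy $u$ from $f_0$ to $f_q$, where $q$ is the
photon number of that mode in the term $c_u$. We then apply the step
(\ref{write}). After three rounds the state is
\begin{equation}
\big(c_0|0\rangle_s|2,0,1\rangle+c_1|1\rangle_s|1,1,0\rangle
+c_2|2\rangle_s|0,2,2\rangle\big)|f_0\rangle_s .
\end{equation}
The photon numbers of the last mode are all different. The map
$|u\rangle_s|f_0\rangle_s\to|0\rangle_s|f_{(u+1)\bmod3}\rangle_s$ is therefore an
isometry, and an interferometer can perform it. A fourth writing step gives the
state (\ref{qutrit}), with the photon disentangled from it. Finally, two polarizing
beam splitters merge the $H$ and $V$ modes of each qutrit. The success probability
is $1$, in place of the $1/9$ of Ref.~\cite{Lin}.

\section{Deterministic generation of entangled qudits}

A continuum of paths with unbounded displacements is an idealization. We now
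replace it by a finite array and treat all $n$ and $M$.

\subsection{Writing one mode with finitely many paths}

Set
\begin{equation}
b=\sqrt{\ln\frac{169M^2}{\epsilon}}>2,\qquad
K=\text{least odd integer}\ge\frac{4b}{\pi}\sqrt{2b^2+2n\ln2},
\label{param}
\end{equation}
and define
\begin{equation}
d=\frac{\pi}{2b},\qquad R=\frac{Kd}2,\qquad t=\frac{\pi}{Kd},\qquad
A=\frac{5R}\theta .
\end{equation}
Then $R^2\ge2b^2+2n\ln2$ and $Kt/2=b$, and Eq.~(\ref{main}) holds. Write
$\mathbb Z[i]$ for the complex numbers with integer real and imaginary parts. Let
$\Lambda$ and $\Lambda'$ be the $K\times K$ blocks of $d\,\mathbb Z[i]$ and
$t\,\mathbb Z[i]$ centered at the origin. They label the paths before and after the
discrete Fourier transform
\begin{equation}
F|\beta\rangle_s=\frac1K\sum_{\gamma\in\Lambda'}
e^{\gamma\beta^*-\gamma^*\beta}|\gamma\rangle_s ,
\end{equation}
which is unitary because $2td=2\pi/K$. The writing circuit is
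$W=C[-\gamma]\,F\,C[\beta]$, with the two-stage module for $C[\beta]$. Every
displacement has modulus at most $\sqrt2R$, which is below $A/10$. By
Eq.~(\ref{small}) all the phases satisfy $|y|\le\theta/2$, as required.

We need one estimate on Gaussian sums. Let $h\le1$ and $B=Kh/2\ge2$. Cut the lattice
$h\,\mathbb Z[i]$ into $K\times K$ blocks, one of them centered at the origin. Give
each block the weight $\omega=[(h^2/\pi)\sum_ze^{-|z|^2}]^{1/2}$, where $z$ runs over
the block. Then
\begin{equation}
\omega_{\rm central}\ge0.99,\qquad
\sum_{\text{other blocks}}\omega\le1.6\,e^{-B^2/2}.
\label{blocks}
\end{equation}
To prove this, let $\sigma_j^2=(h/\sqrt\pi)\sum_xe^{-x^2}$, summed over the points
$x\in h\mathbb Z$ with $|x-2jB|<B$. The weights are the products
$\sigma_j\sigma_{j'}$. For $j\ge1$ the summand is convex on the whole interval, so
the midpoint sum is at most the integral:
\begin{equation}
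\sigma_{\pm j}^2\le\frac1{\sqrt\pi}\int_{(2j-1)B}^\infty e^{-x^2}dx
\le\frac{e^{-(2j-1)^2B^2}}{4\sqrt\pi}.
\end{equation}
Thus $\sigma_+\equiv\sum_{j\ge1}\sigma_j\le0.376\,e^{-B^2/2}<0.051$. Poisson
summation gives
$\sum_j\sigma_j^2=\sum_{p\in\mathbb Z}e^{-\pi^2p^2/h^2}\in[1,1.001]$. The central
weight is therefore $\sigma_0^2\ge1-2\sigma_+^2\ge0.99$. The other weights add up to
$4\sigma_+(\sigma_0+\sigma_+)\le1.6\,e^{-B^2/2}$, which proves Eq.~(\ref{blocks}).

Let $|\psi\rangle$ be any normalized state with at most $n-1$ photons. Sample its
profile by the linear map
\begin{equation}
E|\psi\rangle=\frac d{\sqrt\pi}\sum_{\beta\in\Lambda}
\langle\beta|\psi\rangle\,|\beta\rangle_s .
\end{equation}
Then
\begin{equation}
W\big(E|\psi\rangle\otimes|0\rangle\big)
=\frac t{\sqrt\pi}\sum_{\gamma\in\Lambda'}|\gamma\rangle_s\,D(-\gamma)\,
\frac{d^2}\pi\sum_{\beta\in\Lambda}e^{\gamma\beta^*-\gamma^*\beta}
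|\beta\rangle\langle\beta|\psi\rangle .
\label{finite}
\end{equation}
We write the sum over $\Lambda$ as the sum over the whole lattice, minus the sums
over the noncentral blocks. The vector $|\beta\rangle\langle\beta|\psi\rangle$ is a
Schwartz function of $\beta$, so Poisson summation and Eq.~(\ref{order}) give
\begin{equation}
\frac{d^2}\pi\sum_{\beta\in d\mathbb Z[i]}e^{\gamma\beta^*-\gamma^*\beta}
|\beta\rangle\langle\beta|\psi\rangle
=\sum_{\lambda\in2b\mathbb Z[i]}e^{-|\gamma+\lambda|^2/2}
D(\gamma+\lambda)|\psi\rangle .
\end{equation}
Equation (\ref{finite}) thus splits into three parts.

(i) The term $\lambda=0$ gives $\mu|g\rangle_s|\psi\rangle$. Here $|g\rangle_s$ is
the normalized state proportional to
$\sum_{\gamma\in\Lambda'}e^{-|\gamma|^2/2}|\gamma\rangle_s$, and $\mu$ is the central
weight for $h=t$, $B=b$. So $\mu\ge0.99$.

(ii) A term $\lambda\ne0$ gives a vector whose norm is the weight of the block
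$\Lambda'+\lambda$, since displacements are unitary. By Eq.~(\ref{blocks}), these
terms have total norm at most $1.6\,e^{-b^2/2}$.

(iii) Consider a subtracted block $\Lambda+\kappa$, with
$0\ne\kappa\in2R\,\mathbb Z[i]$. We have $e^{\gamma\kappa^*-\gamma^*\kappa}=1$ for
$\gamma\in\Lambda'$. The block therefore contributes the image under the unitary
$C[-\gamma]F$ of
\begin{equation}
-\frac d{\sqrt\pi}\sum_{\beta\in\Lambda}\langle\beta+\kappa|\psi\rangle\,
|\beta\rangle_s|\beta+\kappa\rangle ,
\end{equation}
whose squared norm is
$(d^2/\pi)\sum_{\beta\in\Lambda+\kappa}|\langle\beta|\psi\rangle|^2$. The
Cauchy--Schwarz inequality gives
\begin{equation}
|\langle\beta|\psi\rangle|^2\le e^{-|\beta|^2}\sum_{q=0}^{n-1}
\frac{|\beta|^{2q}}{q!}\le2^{n-1}e^{-|\beta|^2/2}.
\end{equation}
Apply Eq.~(\ref{blocks}) with $z=\beta/\sqrt2$, $h=d/\sqrt2$ and $B=R/\sqrt2$. The
total norm of these contributions is at most
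$1.6\cdot2^{n/2}e^{-R^2/4}\le1.6\,e^{-b^2/2}$.

Altogether, the vector (\ref{finite}) lies within $\zeta=3.2\,e^{-b^2/2}<\mu$ of
$\mu|g\rangle_s|\psi\rangle$. Since $W$ is unitary, the singular values of $E$ lie
within $\zeta$ of $\mu$. Hence $J=E(E^\dagger E)^{-1/2}$ is an exact isometry, and
$\|J-E/\mu\|\le\zeta/\mu$. Encoding with $J$, we obtain
\begin{equation}
\big\|W\big(J|\psi\rangle\otimes|0\rangle\big)-|g\rangle_s|\psi\rangle\big\|
\le\frac{2\zeta}\mu\le\delta\equiv6.5\,e^{-b^2/2}.
\label{delta}
\end{equation}
This is an operator-norm bound, so it also holds when $|\psi\rangle$ is entangled
with other systems.

\subsection{Multipartite entangled qudits}

Number the modes $H_1,V_1,\dots,H_M,V_M$ by $r=1,\dots,2M$. Each holds at most $n-1$
photons in the target $|\Psi\rangle$. Let $|\Phi^r_u\rangle$ be an orthonormal basis
for the support of the reduced state of the modes $r+1,\dots,2M$. It has at most
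$\chi$ elements. At the ends, $|\Phi^0_0\rangle=|\Psi\rangle$ and
$|\Phi^{2M}_0\rangle=1$. Expand
\begin{equation}
|\Phi^{r-1}_u\rangle=\sum_{q=0}^{n-1}\sum_{u'}T^{r}_{qu',u}\,
|q\rangle|\Phi^r_{u'}\rangle .
\label{mps}
\end{equation}
Orthonormality makes each matrix $T^r$ an isometry \cite{Schon}.

The photon has $\chi$ copies of the $K\times K$ array and starts in
$|0\rangle_s|g\rangle_s$. In round $r$, an interferometer performs a unitary
extension of the isometry
\begin{equation}
|u\rangle_s|g\rangle_s\ \longrightarrow\
\sum_{q,u'}T^r_{qu',u}\,|u'\rangle_s\otimes J|q\rangle .
\label{round}
\end{equation}
Then $W$ acts on the array and on mode $r$, which is still in vacuum. If $W$ were
perfect, the round would send $|u\rangle_s|g\rangle_s$ to
$\sum_{q,u'}T^r_{qu',u}|u'\rangle_s|g\rangle_s|q\rangle$. By Eq.~(\ref{mps}), the
$2M$ rounds would then end in $|0\rangle_s|g\rangle_s|\Psi\rangle$.

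Each actual round is unitary and, on the ideal input, errs by at most $\delta$. The
errors therefore add, and the final state lies within $2M\delta=\sqrt\epsilon$ of
the ideal one. The fidelity $\mathcal F$ of the output light with $|\Psi\rangle$
obeys
\begin{equation}
1-\mathcal F\le(2M\delta)^2=\epsilon .
\end{equation}
The circuit has $5\times2M=10M$ stages. This proves the result stated in the
Introduction.

The states (\ref{target}) are sums of $n$ product states of the modes, so
$\chi\le n$ for all $c_j$, $k_m$ and $M$. A spin-1 AKLT chain with fixed boundary
spins has Schmidt rank at most $2$ between sites. Cutting between the $H$ and $V$
modes of one site multiplies this by at most $3$, so $\chi\le6$ at any length.

The circuit can also be reversed. The inverse $W^{-1}$ consists of five stages of
the same kind. By Eq.~(\ref{delta}), it moves an unknown state of one mode into the
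paths of the photon with error $\delta$. We can thus read polarization qudits into
the photon, apply any unitary with an interferometer, and write them back. This
gives deterministic gates with 20 stages and error at most $4\delta$ per qudit.

\subsection{Feedforward version and loss}

The three stages of $C[-\gamma]$ can be replaced by a measurement of $\gamma$. For
each $\gamma$, let the $\chi$ paths with that label induce the phase $\theta$ on one
of two beams $|\alpha\rangle|\alpha\rangle$, which then meet on a 50:50 beam
splitter. The dark port is exactly empty unless the photon has that label. If it
does, an on/off detector of efficiency $\eta$ clicks with probability
$1-\exp[-2\eta|\alpha|^2\sin^2(\theta/2)]$. Without dark counts, a click identifies
$\gamma$ with certainty and reveals nothing further about $u$. If no detector
clicks, the test is repeated. We then displace the light by $-\gamma$ and switch the
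photon to a fixed position in the array. The next interferometer starts from this
position instead of $|g\rangle_s$.

Later rounds do not depend on $\gamma$. This version is therefore equivalent to
giving each mode its own array, preparing the arrays in
$J^{\otimes2M}|\Psi\rangle$, and applying $W$ to each. The bound
$1-\mathcal F\le\epsilon$ is unchanged.

Only coherent states enter the Kerr media in this version, so loss of the bright
light is easy to include. Let $\tau$ be the transmissivity of a mode from its first
displacement up to the correction. Assume that all paths of a stage couple along the
same stretch of medium, so that their XPM phases accumulate in proportion. Enlarge
each displacement to offset the attenuation that follows it. Path $\beta$ then still
produces exactly $|\beta\rangle$, while the lost light is in a multimode coherent
state $|e_\beta\rangle$.

By Eq.~(\ref{small}), the lossless fields for the paths $\beta$ and $0$ never differ
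by more than $3.2|\beta|$. At a point with remaining transmissivity $\tau'$, the
actual difference is larger by the factor $1/\sqrt{\tau'}$. Summing the lost light
along the beam, the amplitude vectors satisfy
\begin{equation}
\|e_\beta-e_0\|^2\le11\,(\tau^{-1}-1)\,|\beta|^2 .
\end{equation}
Choose the path phases so that
$\langle e_0|e_\beta\rangle=\exp(-\|e_\beta-e_0\|^2/2)$. Compare the total state with
the lossless one multiplied by $|e_0\rangle^{\otimes2M}$. Their squared distance is
at most $\sum_r\langle\|e_{\beta_r}-e_0\|^2\rangle$, with the average taken in
$J^{\otimes2M}|\Psi\rangle$. The triangle inequality gives
\begin{equation}
\sqrt{1-\mathcal F}\le\sqrt\epsilon+
\Big[11\,(\tau^{-1}-1)\sum_{r=1}^{2M}\langle|\beta_r|^2\rangle\Big]^{1/2}.
\end{equation}
The sum is at most $4MR^2$, and it equals $M(n+1)$ for the continuous profiles of
Sec.~II. The loss penalty is thus set by the size of the target. It contains neither
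$A$ nor $\theta$.

\subsection{Two lower bounds}

We first show that tuning the architecture of Ref.~\cite{Lin} cannot remove its
exponential cost. Suppose that $M$ independent qudits are supplied, and that qudit
$m$ has populations $p^{(m)}_j$. Let their $H$ and $V$ modes undergo only XPM and
phase shifts. Allow any ancillas, any measurements on the ancillas, and feedforward.
Every Kraus operator on the qudits is then diagonal in the basis
$|j_1,\dots,j_M\rangle$. The populations averaged over all outcomes therefore stay
equal to $\prod_mp^{(m)}_{j_m}$. If the state (\ref{target}) with $|c_j|^2=1/n$ is
produced with probability $P_{\rm s}$, then
\begin{equation}
\frac{P_{\rm s}}n\le\prod_{m=1}^Mp^{(m)}_{(j+k_m)\bmod n}
\qquad\text{for every }j .
\end{equation}
Multiply these $n$ inequalities and use $\prod_jp^{(m)}_j\le n^{-n}$. This gives
\begin{equation}
P_{\rm s}\le1/n^{M-1}.
\end{equation}
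In particular, the probability $1/n$ of Ref.~\cite{YeLin} is optimal in this class.

Second, we bound the laser amplitude. Consider any measurement-free circuit with one
ancilla photon, coherent inputs, displacements, passive linear optics acting
separately on the photon and on the light, and $S$ stages of the form (\ref{stage}).
Let $z_i$ be the amplitude that light mode $i$ would have if all $y_l$ were zero.
Suppose that $|z_i|\le A_{\max}$ whenever mode $i$ enters a stage. For the current
state $|\phi\rangle$, define
\begin{equation}
\nu^2=\sum_i\|(a_i-z_i)|\phi\rangle\|^2 .
\end{equation}
Initially $\nu=0$, and only the stages can change it. A stage replaces $a_i-z_i$ by
$e^{i\hat y}(a_i-z_i)+(e^{i\hat y}-1)z_i$, where
$\hat y=\sum_ly_l|l\rangle_s\langle l|$. It thus raises $\nu$ by at most
$\theta A_{\max}/2$.

Suppose that the output has fidelity at least $0.9$ with a state of $M$ qudits. Fix
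one qudit, and put $N=n-1$ and $|z|^2=|z_H|^2+|z_V|^2$. Let $\phi_q$ be the component
of the output with $q$ photons in this qudit. Then $\|\phi_N\|^2\ge0.9$ and
$\|\phi_{N\pm1}\|^2\le0.1$. Project the pair of vectors
$(a_{H}-z_{H})|\phi\rangle$, $(a_{V}-z_{V})|\phi\rangle$ onto $N-1$ photons or onto
$N$ photons. Its norm is then seen to be at least each of
\begin{equation}
\sqrt N\,\|\phi_N\|-|z|\,\|\phi_{N-1}\|,\qquad
|z|\,\|\phi_N\|-\sqrt{N+1}\,\|\phi_{N+1}\| .
\end{equation}
The first expression is at least $\sqrt N/2$ if $|z|\le\sqrt N$, and the second is
at least $\sqrt N/2$ otherwise. Hence $\nu^2\ge MN/4$, and
\begin{equation}
S\,\theta\,A_{\max}\ge\sqrt{M(n-1)} .
\end{equation}
Our circuit has $S=10M$ and $A_{\max}=\sqrt2A$. For fixed $M$ and $\epsilon\le0.1$,
its amplitude $O(\sqrt n/\theta)$ is therefore optimal up to a constant, among
circuits of this kind with a bounded number of stages.

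\section{Discussion and conclusion}

We have shown that weak XPM can generate every state of $M$ polarization qudits
deterministically and to any accuracy. Compared with Ref.~\cite{Lin}, the success
probability rises from $1/n^M$ to $1$, the $M$ multi-photon inputs are replaced by
laser light, and the target need not have the form (\ref{target}). The gain comes
from Eq.~(\ref{displaced}): the branches of the ancilla differ only by a
displacement, and a displacement can be undone.

The price is a larger interferometer. For two qutrits and $\epsilon=0.01$,
Eq.~(\ref{param}) gives $K=23$, that is, $3\times23^2$ paths. At $\theta=0.01$ it
gives $A\approx2.7\times10^3$. These values come from worst-case estimates, and we
do not claim that they are minimal. Each stage couples every path to the light, so
the number of individual couplings grows with $n$ although the number of stages does
not. The displacements must also have a relative accuracy well below $1/A$. For a
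generic target $\chi$ grows exponentially with $M$, as does the number of parameters
of the state. For the states (\ref{target}) and for AKLT chains, all resources are
polynomial in $n$, $M$ and $\ln(1/\epsilon)$.

Unit success probability refers to a lossless ancilla. If its loss is the same in
every path, a detector at the end of the circuit flags the runs in which it was
lost, and the accepted state is unaffected. Finally, like the schemes it improves
on, ours relies on the single-mode description of XPM. Multimode effects can
invalidate that description \cite{Shapiro,Gea}, and the small-phase regime that we
use is examined in Ref.~\cite{He}. We have not analyzed these effects for the
present circuit. Within the single-mode model, one photon and a fixed number of weak
interactions per qudit are enough in every dimension.

\end{document}
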